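# On the relation between certificates and conjunction-dags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjunction-dags are the query model behind resolution. The width that a conjunction-dag needs for a Boolean function lies between the certificate complexity of the function and its square. Filmus, Hirsch, Riazanov, Smal, and Vinyals (2024) asked whether these two measures can be separated for total functions. Our main result is a total function with certificates of size $k$ that needs width $\Omega(k^2/\log k)$. This is optimal up to the logarithmic factor. With two more logarithmic factors, the separation also holds when the $1$-certificates are unambiguous. We also improve the upper bound for refuting hitting formulas in resolution, and we show that these formulas can be superpolynomially hard for regular resolution.

## 1 Introduction

A recurring question in knowledge compilation and in query complexity is what can be gained when a function and its negation both have small nondeterministic representations. For decision trees the answer is classical. If every input has a certificate of size $k$, then $k^2$ queries suffice, and there are functions that need this many (see, e.g., [6]). We study the question for algorithms that may forget what they have read and are charged only for what they remember.

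**Certificates and conjunction-dags.** We first describe the models informally; Section 2 has the definitions. A certificate is a partial assignment that determines the function value. In a conjunction-dag a player queries variables and forgets them, and a forgotten variable may have a different value when it is queried again. The player has to end with a certificate in memory. The least memory that suffices is the width $w(f)$, also called the dag-like query complexity of $f$ [9].

For the problem of finding a falsified clause, this measure is resolution width. Hence there are search problems with certificates of constant size and linear width [5]. For functions the situation is different, because every $0$-certificate contradicts every $1$-certificate. The standard examples that separate certificate complexity $C(f)$ from decision tree depth are easy once forgetting is allowed. For the conjunction of $k$ disjunctions of $k$ variables, the player just keeps one satisfied variable from each disjunction.

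Peitl and Szeider [13] asked whether hitting formulas, which describe partitions of the cube into subcubes, are hard for resolution. Filmus, Hirsch, Riazanov, Smal, and Vinyals [7] observed that a separation of $w$ from unambiguous certificate complexity would answer this. They pointed out that even separating $w(f)$ from $C(f)$ is open for functions, and they posed this as a problem. They also showed that $w$ resists the usual tools, composition and cheat sheets. To the best of our knowledge, no superlinear separation has been found since.

**Contribution and related work.** We solve this problem with the optimal exponent.

- There are total functions with $C(f)\le k$ and $w(f)=\Omega(k^2/\log k)$ (Theorem 3).
- There are total functions with unambiguous $1$-certificates and ordinary $0$-certificates of size $k$ that need width $\Omega(k^2/\log^3k)$ (Theorem 4).

We do not settle the question of Peitl and Szeider for unrestricted resolution, but we make progress on both sides of it. Filmus et al. proved that unsatisfiable hitting formulas with $m$ clauses have tree-like refutations of size $2^{O(\log^3m)}$, and that some of them need tree-like size $2^{(\log m)^{2-\varepsilon}}$. We give resolution refutations of size $m^{O(\log m/\log\log m)}$ (Theorem 1), and we extend their lower bound to regular resolution (Theorem 2).

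Our upper bound is related to the idea with which Bollig and Farenholtz [4] turn structured $d$-DNNFs for $f$ and $\overline f$ into an SDD. They fix all variables outside a given set by a *shell restriction*, a notion of Beame and Liew [3]. Whichever restriction is chosen, the remaining pieces of the two representations form a partition. For certificates this observation is elementary. For the upper bound, we refute the partition left by a restriction that need not agree with the input, and then repair the refutation. For the separation, we design a function for which one restriction leaves a cover that is hard to verify, although the function becomes constant.

Several tools are borrowed.

- The recursion in Theorem 1 is adapted from the second duality algorithm of Fredman and Khachiyan [8].
- The width argument is that of Ben-Sasson and Wigderson [5].
- Theorem 4 uses the cheat sheets of Aaronson, Ben-David, and Kothari [1].
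- Functions that point to one of their own variables, as in Theorem 2, are a standard device for branching programs (see, e.g., [14]).
- Finite planes have been used before to separate certificate measures, for example by Göös [10].

The new ingredient is a function whose short certificates exist only because a linear system is far from satisfiable.

**Organization of the paper.** Section 2 contains the definitions and describes how covers and conjunction-dags behave under shell restrictions. Section 3 treats hitting formulas. Section 4 contains the main result and does not depend on Section 3. A standard probabilistic lemma is proved in the appendix.

## 2 Preliminaries

All functions are total. Logarithms are to base $2$, and $[L]=\{1,\dots,L\}$.

### 2.1 Certificates and conjunction-dags

The *size* $|\rho|$ of a partial assignment $\rho$ is the number of variables it fixes. Its *cube* $Q(\rho)$ is the set of inputs that agree with it.

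**Definition 1.** A partial assignment $\rho$ is a *$b$-certificate* of $f$ if $f$ equals $b$ on $Q(\rho)$. The number $C_b(f)$ is the least $k$ such that $f^{-1}(b)$ is a union of cubes of certificates of size at most $k$. If the union has to be disjoint, we obtain the *unambiguous* measure $UC_b(f)$. We put $C(f)=\max_b C_b(f)$ and $UC(f)=\max_b UC_b(f)$. The decision tree depth of $f$ is $D(f)$.

**Definition 2** ([9]). A *conjunction-dag* for $f$ is a directed acyclic graph with one source in which every node $v$ carries a partial assignment $\rho_v$, such that the following holds.

1. The source carries the empty assignment.
2. Every inner node $v$ has two successors $u,u'$, possibly equal, with $Q(\rho_v)\subseteq Q(\rho_u)\cup Q(\rho_{u'})$.
3. Every sink carries a certificate of $f$.

Its *size* is the number of nodes, and its *width* is $\max_v|\rho_v|$. The least width of a conjunction-dag for $f$ is $w(f)$.

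The memory states of a winning strategy in the game from the introduction form a conjunction-dag. So our lower bounds also hold for the game.

**Fact 1** (see [6, 7]). $C(f)\le w(f)\le D(f)\le C_0(f)\,C_1(f)$.

A CNF is *hitting* if any two of its clauses contain complementary literals. Identify a clause with the smallest partial assignment that falsifies it. Unsatisfiable hitting formulas are then exactly the partitions of the set of all inputs into cubes. A resolution refutation whose axioms correspond to certificates of $f$ is a conjunction-dag for $f$. A refutation is *regular* if no path resolves a variable twice.

### 2.2 Shell restrictions

Split the variables into *inner* variables and a *shell*. A *shell restriction* $\alpha$ is an assignment to the shell. There is no vtree in our setting, so any set of variables may serve as the shell. A partial assignment $\rho$ *survives* if it is consistent with $\alpha$. In this case $\rho|_\alpha$ denotes its inner part.

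**Proposition 1.** *Let $\alpha$ be a shell restriction.*

*(a) If the cubes of a family of partial assignments cover (partition) the set of all inputs, then the cubes $Q(\rho|_\alpha)$ of the surviving members cover (partition) the set of inner assignments.*

*(b) From a conjunction-dag for $f$ we obtain a conjunction-dag for $f|_\alpha$ whose labels are the assignments $\rho_v|_\alpha$ of some surviving nodes $v$.*

**Proof.** For an inner assignment $\beta$, the input $(\alpha,\beta)$ lies in $Q(\rho)$ if and only if $\rho$ survives and $\beta\in Q(\rho|_\alpha)$. This gives (a).

For (b), delete the nodes that do not survive and restrict the other labels. The same equivalence shows that conditions 2 and 3 are preserved. A surviving inner node has a nonempty cube, so it keeps at least one successor, which we use twice if necessary. Finally, delete the unreachable nodes. □

Let $f^\oplus$ arise from $f$ by replacing every variable with the parity of a pair of new variables. The cube of a certificate of size $k$ then splits into $2^k$ disjoint cubes of certificates of size $2k$. The following lemma is a well-known argument of Alekhnovich and Razborov (see [7]).

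**Lemma 1.** *Every conjunction-dag for $f^\oplus$ has size at least $(4/3)^{w(f)}$.*

**Proof.** Choose $\alpha$ by picking one variable of every pair at random and giving it a random value. A label that touches at least $w(f)$ pairs survives with probability at most $(3/4)^{w(f)}$. If the dag were smaller than claimed, then for some $\alpha$ no such label would survive. Proposition 1(b) would give a dag of width less than $w(f)$ for $f^\oplus|_\alpha$. This function is $f$ with some inputs negated, a contradiction. □

## 3 On Hitting Formulas and Resolution

We begin with the upper bound. It uses two standard properties of resolution. First, a refutation of $H|_\alpha$ yields a derivation from $H$, with no more steps, of a subclause of the clause corresponding to $\alpha$. Second, replacing axioms by subclauses does not increase the number of steps in a refutation.

**Theorem 1.** *Let $c\ge2$ be an integer. Every unsatisfiable hitting formula with $m$ clauses, where $m^2\le c^c$, has a resolution refutation with at most $m^c-1$ steps. In particular, size $m^{O(\log m/\log\log m)}$ always suffices.*

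**Proof.** We use induction on $m$ for fixed $c$. If $m=1$, the formula $H$ consists of the empty clause.

Let $m\ge2$. By Proposition 1(a), every restriction of $H$ is again an unsatisfiable hitting formula. Choose a variable $x$ that occurs with both signs. By symmetry we may assume that the literal $x$ occurs in $a\ge1$ clauses and the literal $\overline x$ in at least $a$ clauses.

*Case 1: $a\ge m/c$.* Both $H|_{x=0}$ and $H|_{x=1}$ have at most $(1-1/c)m$ clauses. We refute both and resolve on $x$. This takes at most
$$2\big((1-1/c)^cm^c-1\big)+1\le m^c-1$$
steps.

*Case 2: $a<m/c$.* Take a refutation $\Pi$ of $H|_{x=1}$ with at most $(m-1)^c-1$ steps. Its axioms are clauses of $H$, or clauses $A$ such that $A\vee\overline x$ belongs to $H$. We derive a subclause of every such $A$ from $H$ and then apply $\Pi$.

Let $\tau$ falsify $A$ and set $x=0$. Then $\tau$ satisfies $A\vee\overline x$. Every other clause of $H$ contains a literal complementary to one of $A\vee\overline x$, so it is satisfied by $\tau$ unless it contains $x$. Hence $H|_\tau$ has at most $a<m/c$ clauses.

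By induction we derive a subclause of $A\vee x$ in at most $(m/c)^c-1$ steps. At most one more step, with $A\vee\overline x$, gives a subclause of $A$. The total number of steps is at most
$$(m-1)^c-1+m\,(m/c)^c\le(m-1)^c-1+m^{c-1}\le m^c-1.\qquad\square$$

**Corollary 1.** *If $UC(f)\le k$ and $k\ge2$, then $w(f)=O(k^2/\log k)$.*

**Proof.** The inputs of $f^\oplus$ are partitioned by certificates of size at most $2k$, and there are at most $4^k$ of them. Theorem 1 gives a conjunction-dag for $f^\oplus$ of size $2^{O(k^2/\log k)}$. Now apply Lemma 1. □

For the lower bound we use two known results.

- A regular refutation with $s$ clauses yields a branching program with at most $s$ nodes that finds a falsified clause for every input and queries no variable twice on any path [12].
- Ambainis, Kokainis, and Kothari [2] construct, for every fixed $\delta>0$ and infinitely many $k$, a function $g$ on $k^{O(1)}$ variables with $UC(g)\le k$ and $D(g)\ge k^{2-\delta}$.

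**Theorem 2.** *For every $\varepsilon>0$ and infinitely many $m$, there is an unsatisfiable hitting formula with at most $m$ clauses whose regular refutations have size at least $2^{(\log m)^{2-\varepsilon}}$.*

**Proof.** Let $g$ be as above with $\delta=\varepsilon/2$. Let $n$ be its number of variables and $d=D(g)$. Take $p$ copies of $g^\oplus$ on disjoint variables, where $p=O(\log k)$ satisfies $2^p\ge2np$. Call the vector of their values the *address*. Fix a map $\pi$ from the addresses onto the $2np$ variables.

Each copy has a partition by certificates of size at most $2k$. Form the product of these partitions. Every product cube has a fixed address $\sigma$, and we split it on the variable $\pi(\sigma)$ unless this variable is already fixed. The resulting partition is a hitting formula with at most $m=2^{2kp+1}$ clauses.

Consider a read-once program that finds the cube containing the input. We construct $2^{d-1}$ paths from its source.

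- If the queried variable is the first one read from its pair, we follow both edges. We call this a *free step*.
- Otherwise we follow one edge, which fixes an input of one copy of $g$. We choose the edge so that the decision tree depth of this restricted copy drops by at most one.

A path ends right after its $(d-1)$-st free step. Up to that point at most $d-1$ pairs have been read completely, so no copy has become constant. Hence every address is still possible, and the path has not reached a sink.

Suppose that two of these paths, $P$ and $P'$, end at the same node. They give different values to some variable $x$. Extend the values on $P$ to an input whose address $\sigma$ satisfies $\pi(\sigma)=x$. This input continues along a path $R$ to a sink, and the cube of that sink fixes $x$ to its value on $P$.

Since the program is read-once, some input follows $P'$ and then $R$. This input reaches the same sink but does not lie in its cube, a contradiction. So the program has at least $2^{d-1}$ nodes. As $\log m=O(k\log k)$ and $d\ge k^{2-\varepsilon/2}$, the claim follows for large $k$. □

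## 4 Separating Certificates from Conjunction-Dags

### 4.1 Main ideas of the construction

We start with a system of linear equations in variables $z$. Every assignment violates a quarter of the equations, but a player with little memory can be prevented from ever seeing a violation. We select many small subsystems and give each of them a few guard variables $y$. The function is $1$ if some subsystem is satisfied and one of its guards is set. This makes the $1$-certificates short.

A $0$-certificate has to rule out every subsystem. It can do so by showing that all guards of the subsystem are zero, or by showing a violated equation in it. The first way alone is expensive, because there are many guards in total. The second way is cheap, because one equation belongs to many subsystems. We arrange the subsystems like the lines of a plane. Then a few violated equations rule out almost all of them, and guards are needed only for the rest.

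Now consider the shell restriction $y=0$. No $1$-certificate survives, so the surviving $0$-certificates cover all assignments to $z$. A short $0$-certificate leaves some guard open, so it must contradict the corresponding subsystem. A narrow conjunction-dag would therefore be a narrow refutation of the linear system, and no such refutation exists.

### 4.2 The Construction

Call a system of linear equations over $\mathbb F_2$ *$r$-expanding* if, for every set $I$ of at most $r$ equations, at least $|I|$ variables occur in exactly one equation of $I$.

**Lemma 2.** *Let $N\ge2^{19}$ be a multiple of $32$, and let $r=\lfloor N/2^{19}\rfloor$. There is an $r$-expanding system of $N$ equations in $5N/32$ variables, with five variables per equation, such that every assignment violates at least $N/4$ equations.*

*Proof idea.* A random system has both properties. The calculation is in the appendix.

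**Construction 1.** Let $L$ be a sufficiently large integer, $q=2^L$, and $N=q^2L$. Take $r$ and a system in variables $z$ from Lemma 2. Name its equations, in any order,
$$E_{j,s,t}\qquad(j\in[L],\ s,t\in\mathbb F_q).$$
Call a pair $\lambda=(a,b)\in\mathbb F_q^2$ a *line*. It determines the subsystem
$$I_\lambda=\{E_{j,s,as+b}: j\in[L],\ s\in\mathbb F_q\}$$
of $qL$ equations. For every line we introduce guard variables $y_{\lambda,1},\dots,y_{\lambda,L}$. Define
$$f_L(z,y)=\bigvee_{\lambda\in\mathbb F_q^2}\Big((y_{\lambda,1}\vee\dots\vee y_{\lambda,L})\wedge[\,z\text{ satisfies all equations of }I_\lambda\,]\Big).$$

There are $N$ guards, so $f_L$ has $O(N)$ variables.

### 4.3 Certificate size and width

We first show that all inputs have short certificates, and that few certificates are needed altogether.

**Lemma 3.** *There is a list of $2^{O(qL)}$ certificates of $f_L$, each of size at most $76qL$, whose cubes cover all inputs.*

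**Proof.** If $f_L(z,y)=1$, we fix one guard with value $1$ and the variables of the corresponding satisfied subsystem. This certificate has size at most $5qL+1$. There are at most $N2^{5qL}$ certificates of this kind.

Now let $f_L(z,y)=0$. Since $z$ violates at least $N/4$ equations, there is a $j\in[L]$ such that
$$V=\{(s,t): z\text{ violates }E_{j,s,t}\}$$
has at least $q^2/4$ elements. For $\lambda=(a,b)$, let $X_\lambda$ be the number of $s$ with $(s,as+b)\in V$. Call $\lambda$ *sparse* if $X_\lambda<q/8$.

For a uniformly random line, the $q$ values $as+b$ are uniform and pairwise independent. So $X_\lambda$ has mean $|V|/q\ge q/4$ and variance at most $q/4$. By Chebyshev's inequality, a random line is sparse with probability at most
$$\frac{q/4}{(q/8)^2}=\frac{16}{q}.$$
Thus at most $16q$ lines are sparse.

Next, choose $12L$ elements $s\in\mathbb F_q$ independently and uniformly. For a line that is not sparse, the probability that none of them satisfies $(s,as+b)\in V$ is at most $(7/8)^{12L}<4^{-L}=q^{-2}$. By a union bound there is a set $S$ of at most $12L$ elements such that every line that is not sparse has $(s,as+b)\in V$ for some $s\in S$.

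We build the certificate from the values of $(z,y)$ in two steps.

1. Fix the variables of all equations $E_{j,s,t}$ with $s\in S$ and $t\in\mathbb F_q$. These are at most $60qL$ variables. They exhibit a violated equation in $I_\lambda$ for all but at most $16q$ lines.
2. Consider each remaining line $\lambda$. If all its guards are zero, fix these $L$ guards. Otherwise $z$ violates an equation of $I_\lambda$, because $f_L(z,y)=0$, and we fix the five variables of that equation.

Every disjunct of $f_L$ is now false, so this is a $0$-certificate. For $L\ge5$ its size is at most $60qL+16qL=76qL$.

To count these certificates, note that $j$, $S$, and the values fixed in step 1 determine the remaining lines. Each remaining line allows at most $1+32qL$ choices in step 2. The total is at most
$$L\cdot q^{12L}\cdot2^{60qL}\cdot(1+32qL)^{16q}=2^{O(qL)}.\qquad\square$$

We state the width bound in a general form, because we use it twice.

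**Lemma 4.** *Let an $r$-expanding system in the variables $z$ be given, and let $F(z,y)$ be a Boolean function with the following properties.*

*(i) $F(z,0)=0$ for all $z$.*

*(ii) For every set $Y$ of at most $r/2$ of the $y$-variables, there is a set $I$ of at most $r/2$ equations such that every solution $z$ of $I$ satisfies $F(z,y)=1$ for some $y$ that is zero on $Y$.*

*Then $w(F)>r/2$.*

**Proof.** We work under the shell restriction $y=0$. Say that a set $I$ of equations *excludes* a partial assignment $\rho$ if no solution $z$ of $I$ has $(z,0)\in Q(\rho)$. We claim:

$(*)$ If $I$ is an inclusion-minimal set that excludes $\rho$ and $|I|\le r$, then $|I|\le|\rho|$.

Let $x$ be a variable that occurs in exactly one equation $E$ of $I$. By minimality, some solution $z$ of $I\setminus\{E\}$ has $(z,0)\in Q(\rho)$. If $\rho$ did not fix $x$, we could choose the value of $x$ so that $E$ holds as well, and $I$ would not exclude $\rho$. Hence $\rho$ fixes all such variables. There are at least $|I|$ of them, which proves $(*)$.

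Now suppose that $F$ has a conjunction-dag of width at most $r/2$. We show by induction from the sinks that every label is excluded by at most $r/2$ equations.

*Sinks.* By (i), a $1$-certificate is excluded by the empty set. Let $\rho$ be a $0$-certificate, let $Y$ be the set of $y$-variables it fixes, and take $I$ from (ii). Suppose that a solution $z$ of $I$ has $(z,0)\in Q(\rho)$. Then $(z,y)\in Q(\rho)$ for every $y$ that is zero on $Y$. One of these inputs has value $1$, which is impossible. So $I$ excludes $\rho$.

*Inner nodes.* Take the sets for the two successors of a node $v$. Their union has at most $r$ equations, and it excludes $\rho_v$ by condition 2 of Definition 2. By $(*)$, a minimal subset that excludes $\rho_v$ has at most $|\rho_v|\le r/2$ equations.

At the source, $(*)$ now shows that the empty set excludes the empty assignment. This is false, and the lemma follows. □

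**Theorem 3.** *For infinitely many $k$ there is a Boolean function $f$ with $C(f)\le k$ and $w(f)=\Omega(k^2/\log k)$.*

**Proof.** Take $f=f_L$ and $k=76qL$. Lemma 3 gives $C(f)\le k$.

Property (i) of Lemma 4 is immediate. For (ii), let $|Y|\le r/2<N$. Then some guard $y_{\lambda,j}$ is not in $Y$. Take $I=I_\lambda$, which has $qL\le r/2$ equations for large $L$. For every solution $z$ of $I$, setting this guard to $1$ and all other guards to $0$ gives the value $1$.

Hence $w(f)>r/2=\Omega(q^2L)$. Since $\log k\ge L$, this is $\Omega(k^2/\log k)$. □

By Fact 1, the exponent $2$ cannot be improved. We also obtain a bound on size. Jukna, Razborov, Savický, and Wegener [11] showed that functions with a DNF and a CNF of size $m$ can require decision trees of size $m^{\Omega(\log m)}$. Almost the same bound holds for dags.

**Corollary 2.** *For infinitely many $m$ there is a function $f$ such that $f$ and $\overline f$ have DNFs with at most $m$ terms, while every conjunction-dag for $f$ has size $m^{\Omega(\log m/\log\log m)}$.*

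**Proof.** Take $f=f_L^\oplus$. By Lemma 3, both DNFs have at most $m$ terms for some $m=2^{\Theta(qL)}$. By Lemma 1 and the proof of Theorem 3, every conjunction-dag has size $2^{\Omega(q^2L)}$. Finally, $q^2L=\Theta(\log^2m/\log\log m)$. □

### 4.4 Unambiguous 1-certificates

A cheat sheet cannot create the separation, but it preserves it and makes one side unambiguous.

**Theorem 4.** *For infinitely many $k$ there is a Boolean function $F$ with $UC_1(F)\le k$, $C_0(F)\le k$, and $w(F)=\Omega(k^2/\log^3k)$.*

**Proof.** Take $p=\lceil\log N\rceil=O(L)$ copies of $f_L$ on disjoint variables, and call the vector of their values the *address*. Encode the certificates of Lemma 3 by distinct nonzero strings of $B=O(qL)$ bits. For every $\sigma\in\{0,1\}^p$, add a *sheet* that consists of $p$ fields of $B$ new variables each.

Let $F$ be $1$ if there is a $\sigma$ such that, for every $i$, field $i$ of sheet $\sigma$ encodes a $\sigma_i$-certificate that agrees with the input of copy $i$. Such a $\sigma$ must be the address. Put $k=p(B+76qL)+1=\Theta(qL^2)$.

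*The $1$-certificates.* Fix a sheet $\sigma$ with admissible content, together with the $p$ certificates it encodes. These partial assignments have size at most $k$, and their cubes cover $F^{-1}(1)$. Two of them with the same $\sigma$ differ on the sheet. Two of them with different $\sigma$ contain a $0$-certificate and a $1$-certificate of the same copy. So the cubes are disjoint, and $UC_1(F)\le k$.

*The $0$-certificates.* On an input with value $0$, fix one certificate from Lemma 3 in every copy. This determines the address $\sigma$. Fix sheet $\sigma$ as well. If every field $i$ encodes a $\sigma_i$-certificate, then one of these disagrees with the input, and we fix a variable that shows this. Hence $C_0(F)\le k$.

*The width.* The union of the $p$ linear systems is $r$-expanding, because they have disjoint variables. We apply Lemma 4, with all guards and all sheets as the $y$-variables. Property (i) holds because the zero string encodes no certificate.

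For (ii), let $|Y|\le r/2<N\le2^p$. Choose a sheet $\sigma$ that is disjoint from $Y$. In every copy $i$ with $\sigma_i=1$, choose a guard outside $Y$, and put the subsystem of its line into $I$. Then $|I|\le pqL\le r/2$ for large $L$.

Given a solution $z$ of $I$, set the chosen guards to $1$ and all other guards to $0$. The address is then $\sigma$. Write into sheet $\sigma$ the codes of certificates that agree with the $p$ copies, and leave the other sheets zero. This input has value $1$ and is zero on $Y$.

Therefore $w(F)>r/2=\Omega(q^2L)=\Omega(k^2/\log^3k)$. □

## Concluding Remarks

We have shown that the width of conjunction-dags can be almost quadratic in the certificate complexity of a total function, even when the certificates of one value are unambiguous. The case in which both values have unambiguous certificates remains open, and with it the question of Peitl and Szeider for unrestricted resolution. Our construction does not reach this case, because the $0$-certificates of Lemma 3 overlap. Theorem 1 and Corollary 1 limit how large a separation there can be.

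We also do not know whether the logarithmic factor in Theorem 3 is necessary, or whether a similar separation holds for monotone functions.

## Appendix: Proof of Lemma 2

Let $n=N/32$, and divide the $5n$ variables into five groups of size $n$. Every equation chooses one variable from each group and a right-hand side. All choices are uniform and independent.

**Violated equations.** A fixed assignment violates each equation independently with probability $1/2$. By Hoeffding's inequality, it violates fewer than $N/4$ equations with probability at most $e^{-N/8}=e^{-4n}$. The probability that this happens for some assignment is at most
$$2^{5n}e^{-4n}=(32/e^4)^n<1/2.$$

**Expansion.** Fix a set $I$ of $i$ equations with $1\le i\le r$, and reveal its $5i$ choices of variables one by one. Call a choice a *repetition* if the variable has appeared before. Whatever the earlier choices were, a repetition has probability at most $i/n$. So $I$ has at least $2i$ repetitions with probability at most
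$$\binom{5i}{2i}(i/n)^{2i}\le32^i(i/n)^{2i}.$$

There are at most $(eN/i)^i$ sets $I$ of size $i$, and $i/n\le2^{-14}$. Hence the probability that some such set has at least $2i$ repetitions is at most
$$(1024\,e\,i/n)^i\le(e/16)^i\le4^{-i}.$$
The sum over all $i$ is at most $1/3$.

If $I$ has fewer than $2i$ repetitions, it contains more than $3i$ distinct variables, and fewer than $2i$ of them occur more than once. So more than $i$ variables occur in exactly one equation of $I$.

The two failure probabilities add up to less than $1$. Therefore a system with both properties exists. □
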